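\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AL}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\hU}{\hat{U}}
\newcommand{\hH}{\hat{H}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hX}{\hat{X}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\gitq}{/\!/}
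\newcommand{\red}{\mathrm{red}}

\title{Triangular slices for graded unipotent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of B\'erczi, Doran, Hawes and Kirwan on projective quotients by groups with graded unipotent radical $U$, including finite generation of invariants and the Hilbert--Mumford criteria. The equations which move a point into a homogeneous transversal to the $U$-orbits are triangular, so they have exactly one solution. This gives a torus-invariant slice for all of $U$ at once, from which both the quotient and the stability criteria can be read off. We also recover the accompanying theorems on projective completions, using a single blow-up to deal with the unipotent stabilisers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H=U\rtimes R$ be a linear algebraic group with unipotent radical $U$, over an algebraically closed field $\kk$ of characteristic zero. Suppose that a one-parameter group $\lambda$ of automorphisms of $H$ centralises $R$ and has positive weights on $\Lie U$. Let $\hH=H\rtimes\lambda(\GG_m)$ act linearly on an irreducible projective scheme $X$. The main theorem of B\'erczi, Doran, Hawes and Kirwan \cite[Theorem 2.4]{BDHK}, known as the $\hU$-theorem, assumes that $U$ has trivial stabilisers along the $\lambda$-fixed locus $Z_{\min}$ of lowest weight. It says that the conclusions of Mumford's geometric invariant theory (GIT) then hold: after a suitable twist of the linearisation the invariants are finitely generated, and their $\Proj$ is a good quotient of an open set described by Hilbert--Mumford criteria. Our aim is to prove this by as direct a route as possible.

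The proof in \cite{BDHK}, which strengthens \cite{BDHK2} and is surveyed in \cite{Hos}, divides by one additive group at a time. It then embeds the $U$-quotient in a projective space, studies its closure there, and appeals to the theory of enveloping quotients. Qiao \cite{Qiao} extended the method of successive quotients to stabilisers of constant dimension. Modin \cite{Mod} gave a different proof, continued by Cooper and Modin \cite{CM}, which uses stacks of filtrations and attractors in algebraic spaces. The closest work to this one is by Hamilton, Hoskins and Jackson \cite{HHJ}. As outlined in their introduction, they construct the $U$-quotient from slices locally over $Z_{\min}$, apply a relative version of reductive GIT which they develop, and then prove a relative non-reductive Hilbert--Mumford criterion, for which they also cite a proof by Jackson. The last three papers cover relative settings which are not considered here.

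We keep the viewpoint of \cite{Mod,HHJ} that the quotient is a relative $\Proj$ over $Z_{\min}$; in \cite{HHJ} the idea of working relatively is credited to Rydh. The simplification lies in the following three steps.
\begin{enumerate}
\item One triangular system of equations gives a slice for the whole of $U$. No normal series, intermediate quotient or algebraic space is needed.
\item The slice is invariant under a maximal torus of $\hH$. Each Hilbert--Mumford weight on the quotient is therefore a positive multiple of one on $X$, and the classical criterion suffices.
\item An inequality between degrees of monomials identifies the invariants on $X$ with the sections of an ample bundle on the quotient.
\end{enumerate}

These devices have a history in other settings. The triangular argument is modelled on the gauge fixing of Kostant \cite{Kos} and Drinfeld--Sokolov \cite{DS}, and its solution is a moving frame in the sense of \cite{FO}. Greuel and Pfister \cite{GP} used matrices of derivatives to detect unipotent quotients. The third step is an elementary case of the local cohomology estimate of Teleman \cite{Tel}.

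We also treat the blow-up theorems of \cite{BDHK}. That one blow-up can replace their sequence of unipotent blow-ups is due to Qiao \cite{Qiao}, when the generic stabiliser dimensions are attained on $Z_{\min}$. His centre is defined using Fitting ideals. We take the graph of a rational map instead, and for reduced $X$ we need no hypothesis on stabilisers. Here we use the coordinate cross-sections of Puk\'anszky (see \cite[\S3.1]{CG}).

The results are stated in \S\ref{sec:results}, and \S\ref{sec:prelim} lists the classical facts to be used. The whole proof of the main theorem is in \S\ref{sec:free}. Blow-ups are the subject of \S\ref{sec:blowup}, and \S\ref{sec:examples} contains examples.

\section{Statement of results}\label{sec:results}

Let $\hH=U\rtimes(R\times\lambda(\GG_m))$ be as above, with $R$ reductive. Fix a maximal torus $T$ of $R$, and put $\hU=U\rtimes\lambda(\GG_m)$ and $\hT=T\times\lambda(\GG_m)$. Let $\hH$ act on an irreducible projective scheme $X$, not necessarily reduced, linearly with respect to a very ample line bundle $L$. Thus $X\subseteq\PP(V)$ with $V=H^0(X,L)^*$. Points are closed points unless we say otherwise.

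Twist the linearisation so that the least weight of $\lambda$ on the fibres of $L^*$ over its fixed points is $0$, and let $V_0\subseteq V$ be the corresponding weight space. Put
\[
Z=X\cap\PP(V_0),\qquad p(x)=\lim_{t\to0}\lambda(t)x,\qquad X^0=\{x\in X: p(x)\in Z\}.
\]
In \cite{BDHK} these loci are $Z_{\min}$ and $X^0_{\min}$. When $X$ is replaced by another scheme $Y$ we write $Z(Y)$ and $Y^0$, and keep the letter $p$.

For rational $\chi>0$ let $L_\chi$ be the rational linearisation obtained by subtracting $\chi$ from all the $\lambda$-weights of $V$. It is \emph{well adapted} when $\chi$ is sufficiently small. Only finitely many $\hT$-weight polytopes occur, so the $\hT$-(semi)stable loci of $L_\chi$ are independent of small $\chi$. Call them $X^{(s)s,\hT}_{\min+}$, and set
\[
X^{s,\hU}_{\min+}=X^0\setminus UZ,\qquad X^{(s)s,\hH}_{\min+}=\bigcap_{g\in H}gX^{(s)s,\hT}_{\min+}.
\]
The hypothesis of the main theorem is
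\begin{equation}\label{free}
\Stab_U(z)=\{e\}\quad\text{for all } z\in Z. \tag{$*$}
\end{equation}

\begin{thm}[{\cite[Theorem 2.4]{BDHK}}]\label{main}
Assume \eqref{free}. Then:
\begin{enumerate}
\item[(i)] $X^{s,\hU}_{\min+}$ is open and has a projective geometric quotient $Q$ by $\hU$.
\item[(ii)] $X^{ss,\hH}_{\min+}$ is open and has a projective good quotient $Q\gitq R$ by $\hH$. This restricts to a geometric quotient of the open subscheme $X^{s,\hH}_{\min+}$.
\end{enumerate}
Moreover there is $\epsilon>0$ such that, for all rational $\chi\in(0,\epsilon)$ and sufficiently divisible $c>0$:
\begin{enumerate}
\item[(iii)] $\bigoplus_{n\ge0}H^0(X,L_\chi^{cn})^{\hU}$ is finitely generated, and its $\Proj$ is $Q$.
\item[(iv)] $\bigoplus_{n\ge0}H^0(X,L_\chi^{cn})^{\hH}$ is finitely generated, and its $\Proj$ is $Q\gitq R$.
\end{enumerate}
\end{thm}

Let $\delta$ be the largest dimension of a $U$-orbit in $X$. We will see in Proposition \ref{constant} that the same proof works under the alternative hypothesis
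\begin{equation}\label{const}
X\text{ is reduced and }\dim Uz=\delta\quad\text{for all } z\in Z \tag{$**$}
\end{equation}
(compare \cite[Remark 2.8]{BDHK} and \cite{Qiao,Mod}). These hypotheses can be reached by blowing up. Each blow-up is polarised by the pullback of the preceding polarisation, perturbed by a small multiple of the exceptional divisor.

\begin{thm}[{cf.\ \cite[Theorems 2.10 and 2.20]{BDHK}}]\label{blowup}
Suppose either that {\rm(a)} $\Stab_U(z)=\{e\}$ for generic $z\in Z$, or that {\rm(b)} $X$ is reduced.
\begin{enumerate}
\item[(i)] One blow-up of $X$ along an $\hH$-invariant closed subscheme gives a scheme $\hX$, birational to $X$, which satisfies \eqref{free} in case {\rm(a)} and \eqref{const} in case {\rm(b)}. So the conclusions of Theorem \ref{main} hold for $\hX$.
\item[(ii)] If $\hX^{s,\hH}_{\min+}\neq\emptyset$, then further invariant blow-ups give a scheme $\tX$ with the same properties and with $\tX^{ss,\hH}_{\min+}=\tX^{s,\hH}_{\min+}$. Its projective quotient by $\hH$ is therefore geometric.
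\item[(iii)] The complement of the exceptional divisor in $\hX^{s,\hH}_{\min+}$ maps isomorphically onto an open subscheme $X^\dagger\subseteq X^0\setminus UZ$. The map $\tX\to X$ is also an isomorphism over $X^\dagger$, and $X^\dagger$ has a geometric $\hH$-quotient which is open in the quotients of both $\hX$ and $\tX$. In case {\rm(a)},
\[
X^\dagger\supseteq\{x\in X^0\setminus UZ:\ \Stab_U(p(x))=\{e\},\ p(x)\in Z^{s,R}\}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Two provisos here are not written in the corresponding statements of \cite{BDHK}, and both are needed. Reducedness cannot be omitted from (b), by \S\ref{ex:nonreduced}. If there are no stable points, then (ii) can be met vacuously by blowing up all of $\hX$, and the trivial action of $R=\GG_m$ shows that nothing better is possible in general. Note also that our centres are not the ones described in \cite{BDHK}, and depend on choices.
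\end{rmk}

\section{Classical GIT and the grading}\label{sec:prelim}

We use the following results of Mumford \cite[Chapters 1 and 2]{GIT}. Let a reductive group $G$ with maximal torus $T_G$ act on a projective scheme $Y$ with an ample linearisation $M$. A point $y$ is semistable if $f(y)\ne0$ for some invariant section $f$ of a positive power of $M$. It is stable if $f$ can be chosen so that all stabilisers on $Y_f$ are finite; the orbits in $Y_f$ are then closed. The algebra of invariants is finitely generated, and its $\Proj$ is a good quotient $Y\gitq G$ of $Y^{ss}$, which is geometric on $Y^s$. We have $Y^{(s)s,G}=\bigcap_{g\in G} gY^{(s)s,T_G}$. Finally, $y$ is semistable (respectively stable) if and only if $\mu^M(y,\tau)\ge0$ (respectively $>0$) for all non-trivial one-parameter subgroups $\tau$. Here $\mu^M(y,\tau)$ is, up to a fixed sign, the weight of $\tau$ on the fibre of $M$ at $\lim_{t\to0}\tau(t)y$.

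Two more results on reductive groups are needed, in \S\ref{sec:blowup} only. In both, $Y$ is a projective variety.
\begin{enumerate}
\item[(R)] \cite[Theorem 2.1]{Rei}. Let $f:Y'\to Y$ be an equivariant morphism of projective varieties, and let $N$ be a relatively ample linearisation on $Y'$. For $\ell\gg0$ the linearisation $f^*M^\ell\otimes N$ satisfies $f^{-1}(Y^s)\subseteq (Y')^s\subseteq (Y')^{ss}\subseteq f^{-1}(Y^{ss})$.
\item[(K)] \cite{Kir}, see also \cite{Rei}. If $Y^s\neq\emptyset$, then a sequence of invariant blow-ups, polarised as in \S\ref{sec:results}, ends with a variety on which every semistable point is stable. The points of $Y^s$ avoid all the centres and remain stable. (For singular $Y$, blow up an ambient projective space and take proper transforms.)
\end{enumerate}

We say that a function or section $f$ has \emph{degree} $d$ if $f(\lambda(t)v)=t^df(v)$, where sections are regarded as functions on the affine cone. A subscript $d$ denotes the part of degree $d$. Thus
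\[
H^0(X,L_\chi^m)^{\hU}=H^0(X,L^m)^U_{m\chi}.
\]
For $0<\chi<1$ the $\lambda$-semistable locus of $L_\chi$ is $X^0\setminus Z$, and $\lambda$ has finite stabilisers there.

Sections of negative degree vanish at all points, so they are nilpotent. As in \cite[\S7]{BDHK} we first assume that there are none, which is automatic if $X$ is reduced. Remark \ref{nilpotents} removes this assumption.

The open set $X^0$ is covered by the affine sets $X_\sigma=\Spec A$ with $\sigma\in H^0(X,L)_0$. Here $A=\bigoplus_{d\ge0}A_d$, the ideal $A_{>0}$ defines $Z\cap X_\sigma$, and $p$ is given by the inclusion $A_0\subseteq A$. A vector of weight $w>0$ in $\Lie U$ acts as a derivation which lowers degrees by $w$. So $\sigma$ and the elements of $A_0$ are $U$-invariant. Hence $p:X^0\to Z$ is affine, $\hU$-invariant and $R$-equivariant, and $L|_{X^0}=p^*(L|_Z)$ equivariantly.

\section{When the unipotent stabilisers are trivial}\label{sec:free}

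In this section we prove Theorem \ref{main}. Fix a basis $\xi_1,\dots,\xi_r$ of $\Lie U$ consisting of $\hT$-weight vectors, with $\lambda$-weights $w_j>0$. Writing $u=\exp(\sum a_j\xi_j)$ gives coordinates $a_1,\dots,a_r$ on $U\cong\AL^r$.

\subsection{The slice}

\begin{propn}\label{slice}
Let $z\in Z$ have trivial stabiliser in $U$. Then there are a $T$-weight vector $h\in H^0(X,L^m)_0$, with $m>0$ and $h(z)\neq0$, and a $\hT$-invariant closed subscheme $S\subseteq X_h$ containing $Z_h=Z\cap X_h$, such that the action map $U\times S\to X_h$ is an isomorphism.
\end{propn}

\begin{proof}
Choose a $T$-weight vector $\sigma\in H^0(X,L)_0$ with $\sigma(z)\ne0$, and let $A=\OO(X_\sigma)$. As the characteristic is zero, the tangent vectors $\xi_j(z)$ are linearly independent. Since $A$ is spanned by $\hT$-weight vectors, we can choose such vectors $f_1,\dots,f_r$ so that
\[
\Delta=\det(\xi_jf_i)
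\]
does not vanish at $z$. Some term of this determinant is non-zero at $z$, so after renumbering the $f_i$ we have $(\xi_if_i)(z)\ne0$ for all $i$. Functions of non-zero degree vanish at $z$, so $f_i$ has degree $w_i$. Thus $\Delta$ is a $T$-weight vector of degree $0$. Put $h=\sigma^m\Delta$ with $m$ large, so that $X_h=\Spec A[\Delta^{-1}]$. Let $S\subseteq X_h$ be the zero scheme of $f=(f_1,\dots,f_r)$. It is $\hT$-invariant and contains $Z_h$.

Expand $f_i(ux)$ as a polynomial in $a_1,\dots,a_r$ with coefficients in $A$. The coefficient of $\prod_j a_j^{n_j}$ has degree $w_i-\sum_j n_jw_j$, so it is zero if this number is negative. Hence
\begin{equation}\label{triangular}
f_i(ux)=\sum_{j:\,w_j=w_i}(\xi_jf_i)(x)\,a_j+\bigl(\text{a polynomial over $A$ in the $a_j$ with $w_j<w_i$}\bigr).
\end{equation}
In particular the matrix $(\xi_jf_i)$ is block triangular, with one diagonal block for each weight. These blocks are invertible on $X_h$, because $\Delta$ is. So for any prescribed value of $f(ux)$, the equations \eqref{triangular} can be solved uniquely and polynomially for the $a_j$, in order of increasing weight. In other words
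\[
\Phi:U\times X_h\to\AL^r\times X_h,\qquad (u,x)\mapsto(f(ux),x)
\]
is an isomorphism. Define $\gamma:X_h\to U$ by $\Phi^{-1}(0,x)=(\gamma(x),x)$. For every scheme-valued point $x$ of $X_h$, the element $\gamma(x)$ is the only $u$ with $ux\in S$. Therefore $x\mapsto(\gamma(x)^{-1},\gamma(x)x)$ is inverse to the action map.
\end{proof}

The rest of the proof uses only the following consequences:
\begin{equation}\label{used}
\begin{gathered}
\text{$S$ meets each $U$-orbit in $X_h$ once, the resulting map $X_h\to S$ is a geometric quotient,}\\
\text{and restriction $\OO(X_h)^U\to\OO(S)$ is a $\hT$-equivariant isomorphism.}
\end{gathered}
\end{equation}

\subsection{The quotient}

By \eqref{free} the sets $Z_h$ cover $Z$. Consider the sheaf $\BB=(p_*\OO_{X^0})^U$ of graded $\OO_Z$-algebras. It is quasi-coherent, being the common kernel of the $\OO_Z$-linear maps $\xi_j$, and $\BB_0=\OO_Z$. By \eqref{used} it is of finite type, and $X^0\to\Spec_Z\BB$ is a geometric $U$-quotient. The zero set of $\OO(S)_{>0}$ in $S$ is $Z_h$, so the zero set of $\BB_{>0}$ in $X^0$ is $UZ$. In particular $UZ$ is closed in $X^0$.

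For any finitely generated non-negatively graded algebra $B$, the map $\Spec B\setminus V(B_{>0})\to\Proj B$ is affine and is a geometric quotient by $\GG_m$. Composing, we obtain a geometric $\hU$-quotient
\[
q:X^0\setminus UZ\longrightarrow Q:=\Proj_Z\BB,
\]
which is an affine, $R$-equivariant morphism. Let $\pi:Q\to Z$ be the projection.

Choose $d_0>0$ such that $\BB_{d_0}$ generates $\bigoplus_n\BB_{nd_0}$, and $m_0>d_0$ such that $\BB_{d_0}\otimes L^{m_0}$ is globally generated. We get a closed embedding $Q\subseteq Z\times\PP^N$ under which $\OO_{\PP^N}(1)$ restricts to $\OO_Q(d_0)\otimes\pi^*L^{m_0}$. So $Q$ is projective, and (i) is proved.

Fix a positive $\epsilon\le d_0/m_0$ such that the $\hT$-(semi)stable loci of $L_\chi$ are constant for $0<\chi<\epsilon$. For such $\chi$, and $c\chi$ a positive multiple of $d_0$, the same embedding shows that
\[
M=\OO_Q(c\chi)\otimes\pi^*L^c
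\]
is very ample. It is $R$-linearised. A local section $b$ of $\BB_{c\chi}$ generates $\OO_Q(c\chi)$ at $q(x)$ exactly when $b(x)\neq0$. So there is an $\hH$-equivariant isomorphism
\begin{equation}\label{pullback}
q^*M\cong L_\chi^c|_{X^0\setminus UZ}.
\end{equation}

\subsection{The invariants}

\begin{lem}\label{extend}
There is a constant $C$ such that restriction $H^0(X,L^m)_d\to H^0(X^0,L^m)_d$ is bijective whenever $m\geq 0$ and $m-d>C$.
\end{lem}

\begin{proof}
Write $P=\Sym V^*=\kk[\sigma_1,\dots,\sigma_a,y_1,\dots,y_b]$, where the $\sigma_i$ have degree $0$ and the $y_j$ have degrees at least $1$. Let $I=(\sigma_1,\dots,\sigma_a)$. The finite $P$-module $\Gamma=\bigoplus_{m\ge0}H^0(X,L^m)$ is bigraded by $(m,d)$. The kernel and cokernel in question are the $(m,d)$-parts of the local cohomology modules $H^0_I(\Gamma)$ and $H^1_I(\Gamma)$.

Now $H^*_I(P)$ has a basis consisting of the monomials $\sigma^{-\alpha}y^\beta$ with all $\alpha_i>0$ and $\beta_j\ge0$. These satisfy $m\le|\beta|\le d$. So $m-d$ is bounded above on the local cohomology of any finite free bigraded module. By a finite free resolution and the long exact sequences, it is also bounded above on $H^*_I(\Gamma)$.
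\end{proof}

By Serre's theorem, $\pi_*\OO_Q(d)=\BB_d$ for all large multiples $d$ of $d_0$. Take $c$ so divisible that this holds for $d\ge c\chi$ and that $c(1-\chi)>C$. Then for all $n\ge1$,
\begin{equation}\label{sections}
H^0(Q,M^n)=H^0(Z,\BB_{cn\chi}\otimes L^{cn})=H^0(X^0,L^{cn})^U_{cn\chi}=H^0(X,L_\chi^{cn})^{\hU}.
\end{equation}
For the last equality, the lemma in degree $cn\chi$ extends each section uniquely to $X$, and the lemma in degrees $cn\chi-w_j$ shows that the $\xi_j$ kill the extension.

So the algebra in (iii) is the section ring of the ample bundle $M$, apart from its finite-dimensional term $n=0$. This proves (iii). Taking $R$-invariants proves (iv).

\subsection{The Hilbert--Mumford criteria}

\begin{propn}\label{HM}
With respect to $M$ we have $q^{-1}(Q^{(s)s,T})=\bigcap_{u\in U}uX^{(s)s,\hT}_{\min+}$.
\end{propn}

\begin{proof}
Any $U$-invariant set of $\lambda$-semistable points lies in $X^0\setminus UZ$. This applies to the right-hand side. It also applies to $X_f$ for any $f$ in \eqref{sections}, so that $X_f=q^{-1}(Q_f)$.

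If $f$ is $T$-invariant, the $U$-invariant set $X_f$ consists of $\hT$-semistable points. If also $T$ has finite stabilisers on $Q_f$, then $\hT$ has finite stabilisers on $X_f$, so these points are stable. This gives the inclusion from left to right.

Conversely, let $x$ lie in the right-hand side and let $\tau$ be a non-trivial one-parameter subgroup of $T$. Apply Proposition \ref{slice} at the point
\[
z=\lim_{t\to0}\tau(t)p(x)\in Z.
\]
The open set $Z_h$ is $T$-invariant and contains $z$, so it contains $p(x)$. Thus $x\in X_h$, and after moving $x$ by $U$ we may assume that $x\in S\setminus Z$.

Choose $\hT$-weight vectors $g_i$ generating $\OO(S)$, of degrees $d_i$, with $g_i\circ\tau(t)=t^{n_i}g_i$. Let $-b/a$, with $a>0$, be the least of the ratios $n_i/d_i$ for which $d_i>0$ and $g_i(x)\neq0$. There is such an index because $x\notin Z$. For $\nu=\tau^a\lambda^b$ we have
\[
g_i(\nu(t)x)=t^{an_i+bd_i}g_i(x).
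\]
As $t\to0$ the terms with $d_i>0$ converge, and not all to zero. Those with $d_i=0$ converge to $g_i(z)$. Hence $\nu(t)x$ has a limit $x'\in S\setminus Z$.

Since $S$ contains $Z_h$ and meets each orbit once, $x'\notin UZ$. So $q(x')$ is defined, and it equals $\lim_{t\to0}\tau(t)q(x)$. Comparing fibres at $x'$ in \eqref{pullback} gives
\[
a\,\mu^M(q(x),\tau)=\mu^{L_\chi^c}(x,\nu).
\]
This is non-negative if $x$ is $\hT$-semistable, and positive if $x$ is $\hT$-stable, as required.
\end{proof}

Intersecting the translates of this equality by $R$, we find
\begin{equation}\label{loci}
X^{(s)s,\hH}_{\min+}=q^{-1}(Q^{(s)s,R}).
\end{equation}
Composing the affine geometric quotient $q$ with Mumford's quotients of $Q^{ss,R}$ and $Q^{s,R}$ now gives (ii). Theorem \ref{main} is proved. \qed

\begin{rmk}
The additional assertions of \cite[Theorem 2.16]{BDHK} have been proved along the way. The quotient $X^0\to X^0/U$ is a trivial bundle with affine base on each $X_h$. For $f$ in \eqref{sections}, the set $X_f=q^{-1}(Q_f)$ is a principal $U$-bundle over a base which is affine, being affine over $Q_f$. Also $\hH$ has finite stabilisers on $X_f$ exactly when $R$ has finite stabilisers on $Q_f$. So the (semi)stable loci which \cite{BDHK} defines by invariant sections are the loci \eqref{loci}.
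\end{rmk}

\begin{rmk}\label{nilpotents}
Suppose that there are nilpotent sections of negative degree. Then $p$ is a morphism on $X^0_{\red}$, and we use it as a continuous map on $X^0$. Three changes are needed.

First, \eqref{triangular} holds modulo nilpotents. So $\Phi$ is an isomorphism modulo a nilpotent ideal of $X_h$. Its source and target are flat over $X_h$, so it is an isomorphism.

Second, give the space $Z$ the structure sheaf $\BB_0$, so that it is locally $\Spec\OO(S)_0$. Replace $L|_Z$ by $(p_*L)^U_0$. This is a line bundle pulling back to $L$, because $\sigma|_S$ extends to a $U$-invariant generator of degree $0$ on $U\times S$. The reduced scheme and its line bundle are unchanged, so $Z$ is still projective and the bundle is ample. Form $Q$ from the finitely generated algebra $\BB_{\ge0}$, which has the same localisations as $\BB$ at elements of positive degree.

Third, in Lemma \ref{extend} filter $\Gamma$ by the powers of the ideal generated by the variables of negative degree. The filtration is finite, and the proof bounds $m-d$ on the local cohomology of each subquotient, hence on that of $\Gamma$.
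\end{rmk}

\section{When there are unipotent stabilisers}\label{sec:blowup}

\subsection{Orbits of constant dimension}

\begin{propn}\label{constant}
Theorem \ref{main} holds with \eqref{const} in place of \eqref{free}.
\end{propn}

\begin{proof}
Given $z\in Z$, number the $\xi_j$ so that $\xi_1,\dots,\xi_\delta$ are independent at $z$. Choose $f_1,\dots,f_\delta$ and $h$ as in Proposition \ref{slice}, using a $\delta\times\delta$ determinant. Let $S\subseteq X_h$ be the reduced zero locus of the $f_i$.

By \eqref{triangular}, the equations $f(ux)=0$ determine $a_1,\dots,a_\delta$ as regular functions of $x$ and of the free parameters $a_{\delta+1},\dots,a_r$. Let $\gamma(x)$ be the solution with these parameters zero. The set $\{u:ux\in S\}\cong\AL^{r-\delta}$ is irreducible. It contains the coset $\gamma(x)\Stab_U(x)$, which is closed and has dimension at least $r-\delta$. So the two sets are equal, and $Ux$ meets $S$ only in $\rho(x)=\gamma(x)x$.

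As $X$ is reduced, $\rho:X_h\to S$ is a $U$-invariant retraction. Its fibres are the orbits, it has a section, and every invariant function $g$ on an invariant open set satisfies $g=g\circ\rho$. Thus \eqref{used} holds, and the rest of \S\ref{sec:free} applies.
\end{proof}

\begin{rmk}\label{series}
The condition in \cite[Remark 2.8]{BDHK} also asks for constant stabiliser dimensions for the terms of a normal series with abelian quotients. For the series $U_{\ge w}$ given by the weights, this follows from \eqref{const}. Indeed, $\xi_1,\dots,\xi_\delta$ above are independent throughout $X_h$, so $x\mapsto\Lie\Stab_U(x)$ is an equivariant morphism from $X^0$ to a Grassmannian. Its value at $p(x)$ is therefore the associated graded of its value at $x$, for the filtration $\Lie U_{\ge w}$. The dimensions of the graded pieces are constant on the connected scheme $Z$.
\end{rmk}

\subsection{Blow-ups as graphs}

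In proving Theorem \ref{blowup} we may assume that $X$ is reduced. For the blow-up of $X$ along a proper closed subscheme of $X_{\red}$ has the blow-up of $X_{\red}$ as its reduction, while ampleness, condition \eqref{free} and the (semi)stable loci depend only on the reduction.

A non-zero $\hU$-submodule $W\subseteq H^0(X,L^m)$ defines an equivariant rational map $\phi_W:X\dashrightarrow\PP(W^*)$. Let $Y_W$ be the closure of its image. Then $Z(Y_W)$ consists of the points of $Y_W$ at which all homogeneous elements of $W$ vanish, except those of least degree.

If $W$ is $\hH$-invariant, the blow-up $\psi:X_W\to X$ of its base scheme is the closure of the graph of $\phi_W$ in $X\times Y_W$. We polarise it by $L^\ell\boxtimes\OO(1)=\psi^*L^{\ell+m}(-E)$ with $\ell\gg0$, where $E$ is the exceptional divisor. Since the graph meets $X^0\times Y_W^0$, we have
\begin{equation}\label{graph}
X_W^0=X_W\cap(X^0\times Y_W^0),\qquad Z(X_W)=X_W\cap(Z\times Z(Y_W)).
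\end{equation}
Also $Z(X_W)=p(X_W^0)$ is the closure of the set of points $(p(x),p\phi_W(x))$ with $x$ generic. Equivariant maps do not increase orbit dimensions, so \eqref{free} and \eqref{const} pass from $X$ to $X_W$.

Call $W$ \emph{full} if every $U$-orbit through $Z(Y_W)$ has dimension at least $\delta$.

\begin{lem}\label{full}
Let $W_1,\dots,W_n\subseteq H^0(X,L^m)$ be full $\hU$-submodules with the same least degree, and let $W$ be the $\hH$-module which they generate. Then $X_W$ satisfies \eqref{const}.
\end{lem}

\begin{proof}
The module $W$ is the sum of the $gW_i$ for $g\in R$. These are full $\hU$-modules with the same least degree, since $R$ normalises $U$ and centralises $\lambda$. At any $y\in Z(Y_W)$, the part of least degree of some $gW_i$ does not vanish. The equivariant linear projection $Y_W\dashrightarrow Y_{gW_i}$ is then defined along $Uy$, and sends $y$ into $Z(Y_{gW_i})$. So $\dim Uy\ge\delta$, and the result follows from \eqref{graph}.
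\end{proof}

To produce full modules, let $\hU$ act on the variety $U$ by $u\cdot v=vu^{-1}$ and $\lambda(t)\cdot v=\lambda(t)v\lambda(t)^{-1}$. Let $F\subseteq\OO(U)$ be spanned by the functions of degree at most $\max_j w_j$. This is a finite-dimensional $\hU$-module which contains the coordinates $a_j$, and $F_0=\kk$.

\subsection{Proof of Theorem \ref{blowup}}

\emph{Part {\rm(i)}, case {\rm(a)}.} Here $\delta=r$, so \eqref{const} implies \eqref{free}. The set $\Omega=\{x\in X^0:\Stab_U(p(x))=\{e\}\}$ is the union of finitely many of the sets $X_h$ of Proposition \ref{slice}. We may take all the $h$ to be sections of the same power of $L$. Each map $\gamma:X_h\to U$ is surjective, and is $\hU$-equivariant by its uniqueness.

For large $N$ the space $W_h=h^N\gamma^*F$ consists of global sections. It is a $\hU$-module isomorphic to $F$, whose part of least degree is $\kk h^N$, in degree $0$. So $Z(Y_{W_h})$ is the single point of $\PP(F^*)$ given by evaluation at $e$. Its stabiliser in $U$ is trivial, because $F$ contains $1$ and the $a_j$. Thus the $W_h$ are full, and Lemma \ref{full} provides $\hX$. The centre is disjoint from $\Omega$, and by \eqref{graph} the preimage of $\Omega$ lies in $\hX^0$.

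\medskip
\emph{Part {\rm(i)}, case {\rm(b)}.} We first find a $\lambda$-invariant cross-section to the generic orbits, following Puk\'anszky. Take a homogeneous basis of $H^0(X,L)$ in order of increasing degree, beginning with $\sigma$. Dividing by $\sigma$ gives coordinates $y_1,\dots,y_n$ on $X_\sigma$ such that $y_i(ux)-y_i(x)$ depends only on $u$ and $y_1(x),\dots,y_{i-1}(x)$. Let $U_i(x)$ be the stabiliser in $U$ of the first $i$ coordinates of $x$.

The group $U_{i-1}(x)$ changes $y_i(x)$ by translations, so it either fixes this coordinate or gives it every value. Let $X'\subseteq X_\sigma$ be the dense $\hU$-invariant open set where all the $\dim U_i(x)$ are minimal. The set $J$ of indices for which the second alternative holds is constant on $X'$. Normalising the coordinates in turn, we see that each $U$-orbit in $X'$ has exactly one point on
\[
S=\{x\in X':y_j(x)=0\text{ for } j\in J\}.
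\]

For $x\in X'$ let $I_x\subseteq F$ be the space of functions vanishing on $\{u:ux\in S\}$. The assignment $\phi:x\mapsto I_x$, with values in the Grassmannians $\Gr(F)$ of subspaces of $F$, is $\hU$-equivariant. Its graph is constructible by Chevalley's theorem. As the characteristic is zero, $\phi$ is a morphism on a dense open set, which we may take to be $\hU$-invariant.

Let $\PP(N)$ be the linear span of the image of $\phi$ in the Pl\"ucker embedding. For large $m$, the elements of $H^0(X,L^m)\otimes N$ whose value at generic $x$ lies on the line $\phi(x)$ form a non-zero $\hU$-module. By the Lie--Kolchin theorem it contains an eigenvector. This identifies $N^*$, up to a character, with a submodule $W\subseteq H^0(X,L^m)$ such that $\phi=\phi_W$. By Lemma \ref{full} it remains to show that $W$ is full.

Consider the closed $\lambda$-invariant set
\[
K=\{I\in\Gr(F):\ \text{all members of $I$ vanish at $e$, and }\dim(I\cap\langle a_1,\dots,a_r\rangle)\ge\delta\}.
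\]
If $x\in S$, then $\{u:ux\in S\}=\Stab_U(x)$. In the coordinates $a_j$ this is a linear subspace of codimension $\delta$, so $I_x\in K$. Since $p\phi$ is constant on generic $U$-orbits, it follows that $p\phi(x)\in K$ for generic $x\in X$. Hence $Z(Y_W)\subseteq K$. Finally, if $u$ fixes $I\in K$, then all members of $I$ vanish at $u\cdot e=u^{-1}$. So the stabiliser of $I$ satisfies $\delta$ independent linear equations, and $W$ is full.

\medskip
\emph{Part {\rm(ii)}.} For any variety $X$ satisfying \eqref{const}, apply (R) to $\pi:Q\to Z$ and $\OO_Q(d_0)$. Together with \eqref{loci} this gives
\begin{equation}\label{sandwich}
p^{-1}(Z^{s,R})\setminus UZ\ \subseteq\ X^{s,\hH}_{\min+}\ \subseteq\ X^{ss,\hH}_{\min+}\ \subseteq\ p^{-1}(Z^{ss,R})\setminus UZ.
\end{equation}
So it is enough to make semistability and stability agree on $Z$. In this part write $X$ for $\hX$.

First take $W=H^0(Q,M)$, regarded as a space of sections on $X$ by \eqref{sections}. It lies in a single degree and has no base points on $X^0\setminus UZ$, where $\phi_W=q$. So $Z(X_W)$ is the graph of $\pi$. It is a copy of $Q$, polarised by $\pi^*L^\ell\otimes M$, which is the bundle belonging to the smaller character $c\chi/(c+\ell)$. By \eqref{loci}, the new limit map sends the preimage of $X^{s,\hH}_{\min+}$ into $Z(X_W)^{s,R}$. In particular this stable locus is non-empty.

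Next, the blow-up of $Z$ along any non-zero $R$-invariant ideal $\mathcal J$ is induced by a blow-up of $X$. Indeed, by Lemma \ref{extend} we can take, for large $m$,
\[
W'=H^0(Z,\mathcal J\otimes L^m)\subseteq H^0(Z,L^m)=H^0(X,L^m)_0.
\]
Then $\phi_{W'}=\phi_{W'}\circ p$. So the base locus meets $X^0$ in $p^{-1}(V(\mathcal J))$, and $Z(X_{W'})$ is the blow-up of $Z$ along $\mathcal J$, with its usual polarisation.

Starting from $X_W$, we realise in this way the blow-ups given by (K) for $Z(X_W)$. The result $\tX$ has $Z(\tX)^{ss,R}=Z(\tX)^{s,R}$, so (ii) follows from \eqref{sandwich}. The points of $\hX^{s,\hH}_{\min+}$ avoid all these centres, and their limits are $R$-stable. Their preimages lie outside $UZ(\tX)$ by \eqref{graph}, so they lie in $\tX^{s,\hH}_{\min+}$ by \eqref{sandwich}.

\medskip
\emph{Part {\rm(iii)}.} By the last paragraph, $X^\dagger$ is an invariant open subscheme of both stable loci. So it has a geometric quotient which is open in both quotients. It lies in $X^0$ by \eqref{graph}. It misses $UZ$, because a point fixed by a $U$-conjugate of $\lambda$ cannot be stable.

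In case (a), let $x\in\Omega\setminus UZ$ with $p(x)\in Z^{s,R}$. Then $x$ is not in the centre, and its preimage $\hat x$ lies in $\hX^0\setminus UZ(\hX)$. The point $p(\hat x)$ is $R$-stable, by (R) applied to $Z(\hX)\to Z$. So $x\in X^\dagger$ by \eqref{sandwich}. \qed

\subsection{Quotients by $H$}

As in \cite[\S9]{BDHK}, let $\hH$ act on $\PP^1$ by scaling through $\hH/H=\GG_m$. Then $(X\times\PP^1)^0=X^0\times\AL^1$ and $Z(X\times\PP^1)=Z\times\{0\}$. Each of the hypotheses (a) and (b) passes from $X$ to $X\times\PP^1$.

\begin{cor}
Under either hypothesis, the open subscheme $X^{\hat s}=\{x:(x,1)\in(X\times\PP^1)^\dagger\}$ has a geometric quotient by $H$. If it is non-empty, the two projective quotients which Theorem \ref{blowup} attaches to $X\times\PP^1$ are completions of $X^{\hat s}/H$. In case {\rm(a)}, $X^{\hat s}$ contains the hat-stable locus $\{x\in X^0:\Stab_U(p(x))=\{e\},\ p(x)\in Z^{s,R}\}$ of \cite{BDHK}.
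\end{cor}

\begin{proof}
The part of $(X\times\PP^1)^\dagger$ over $\GG_m=\hH/H$ is $\hH\times^HX^{\hat s}$. Its geometric quotient by $\hH$ is therefore a geometric quotient of $X^{\hat s}$ by $H$. Now apply Theorem \ref{blowup}(iii), noting that no point $(x,1)$ lies in $UZ\times\{0\}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A triangular system for the Heisenberg group}
We take the action considered in \cite[\S10.1]{BDHK}. Let $U\subseteq\mathrm{SL}(3)$ be the group of upper unitriangular matrices $(u_{ij})$, let $\lambda(t)=\operatorname{diag}(t,1,t^{-1})$, and let $X=\PP^2\times\PP^2\times(\PP^2)^*$. A point of $X^0=\AL^6$ consists of two points $[x_i:y_i:1]$ and a line $(1,b,c)$. The coordinates $y_i,b$ have degree $1$, the coordinates $x_i,c$ have degree $2$, and $Z$ is the origin. For $f=(y_1,b,x_1)$, the equations $f(ux)=0$ read
\[
y_1+u_{23}=0,\qquad b-u_{12}=0,\qquad x_1+u_{12}y_1+u_{13}=0.
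\]
The slice is $\AL^3$, with coordinates $y_2,x_2,c$. They extend to the $U$-invariants
\[
y_2-y_1,\qquad x_2-x_1+b(y_2-y_1),\qquad x_1+by_1+c,
\]
and $Q$ is the weighted projective plane $\PP(1,2,2)$.

\subsection{Limits of the blow-up theorem}\label{ex:nonreduced}
Let $X=\PP^2\times\Spec\kk[\eta]/(\eta^2)$, with coordinates $w,x,y$ of degrees $0,1,1$ and with $\eta$ of degree $0$. Let $a\in U=\GG_a$ act by $y\mapsto y+a\eta w$. The $\hU$-invariants in the local ring at the generic point form the ring $\kk\oplus\eta\,\kk(x/y)$, whose residue field is $\kk$. So a geometric quotient of finite type of a non-empty invariant open set would be a single point. But every such set contains infinitely many orbits. Birational blow-ups do not change this, so Theorem \ref{blowup} fails if both (a) and (b) are dropped.

Nor can the series in Remark \ref{series} be prescribed arbitrarily. Let $(a,b)\in\GG_a^2$ act on $\PP^2$ by $y\mapsto y+ax+bw$, where now $w,x,y$ have degrees $0,1,2$. The point $\lambda(t)[1:x:y]$ is fixed by all the elements $(a,-tax)$. Letting $t\to0$, we see that the subgroup $\{b=0\}$ fixes $Z(\hX)$ for every equivariant birational model $\hX$, although this subgroup acts generically freely. Proposition \ref{constant} applies to $\PP^2$ all the same, since it involves no series.

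\end{document}
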